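\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}[2]{\#\mathrm{IndSub}(#1 \to #2)}
\newcommand{\pind}[1]{\#\textnormal{\textsc{ParIndSub}}(#1)}
\newcommand{\wone}{\textnormal{\textsf{\#W[1]}}}
\newcommand{\modw}{\textnormal{\textsf{Mod}}_p\textnormal{\textsf{W[1]}}}
\DeclareMathOperator{\cl}{cl}

\title{Counting Small Induced Subgraphs:\\ Hardness of Monotone Properties via a Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
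\maketitle

\begin{abstract}
Let $\Phi$ be a nontrivial property of $k$-vertex graphs that is preserved when edges are deleted. Curticapean and Neuen, and independently D\"oring, Marx and Wellnitz [SODA 2025], proved that counting the induced subgraphs with property $\Phi$ takes time $n^{\Omega(k)}$ under ETH and is $\wone$-hard, with analogous results modulo every prime. We give a simpler proof in two steps:
\begin{itemize}
\item For every integer $q\le k/3$, there is a graph with two cyclically symmetric $q$-vertex sets such that joining these sets destroys $\Phi$. The reason is that cycles are $3$-colorable.
\item If $q$ is a prime power, this graph turns one inclusion-exclusion formula into a reduction from counting $q$-cliques.
\end{itemize}
Both earlier proofs first treat prime powers $k$ and then reduce the general case to them. Ours treats all $k$ at once. Since it leaves the choice of $q$ free, it also gives tight bounds for monotone weights with values in $\{0,\dots,M\}$ for $M\le(1/3-\eta)k$, where $\eta>0$ is fixed.
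\end{abstract}

\section{Introduction}

How many $k$-vertex sets of an $n$-vertex graph $G$ induce a graph with a given property $\Phi$? This number, written $\ind{\Phi}{G}$, can be found by inspecting $O(n^k)$ sets. Starting with Jerrum and Meeks~\cite{JM15}, a line of research has asked when one can do much better. The question has two forms:
\begin{enumerate}
\item For fixed $k$, one asks for the best exponent of $n$.
\item For a property defined on graphs of all sizes, one asks whether the problem $\pind{\Phi}$, whose input is $(G,k)$, can be solved in time $f(k)\cdot n^{O(1)}$.
\end{enumerate}

\subsection{Counting Induced Subgraphs with a Monotone Property}

We call $\Phi$ \emph{monotone} if deleting edges preserves it. D\"oring, Marx and Wellnitz~\cite{DMW24} proved $\wone$-hardness for nontrivial monotone properties, and an exponent of $\Omega(\sqrt{\log k}/\log\log k)$ under the Exponential Time Hypothesis (ETH). The tight exponent $\Omega(k)$, together with its modular version, is the leading result of Curticapean and Neuen~\cite[Theorem~1.3]{CN25}. It was found independently in~\cite{DMW25}. This theorem is our subject; we do not revisit the other classes of properties studied in~\cite{CN25}.

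\subsection{The Known Technique: Prime Powers First}

The proof in~\cite{CN25} writes $\ind{\Phi}{G}$ as a linear combination of subgraph counts and looks for a pattern with a nonzero coefficient and a large biclique. Following~\cite{RV76,DK99}, it finds one for $k=p^a$ using two successive chains of graphs. For other $k$, an induction on $k-p^a$ with three cases passes to auxiliary properties on fewer vertices and lifts their patterns back. Hardness is then derived from colorful subgraph counting, by means of the excluded grid theorem~\cite{RS86} and a lower bound for dense patterns~\cite{CDNW25}.

The proof in~\cite{DMW25} obtains its bounds from clique counting, but it has the same two stages. It analyzes the graphs fixed by a Sylow subgroup of the symmetric group when $k=p^a$, and it reaches other $k$ through a further reduction.

\subsection{Our Approach: Joining Rows and Shearing}

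Call a vertex set a \emph{block} if some automorphism rotates it and fixes everything else. Suppose that adding all edges between two disjoint blocks of size $q$ never destroys $\Phi$. Starting from the edgeless graph, arrange the vertices in at least three cyclic rows of length $q$, and repeat two moves:
\begin{description}
\item[Join.] Add all edges between different rows.
\item[Shear.] To obtain the edges of a new length $d$ inside the rows, $3$-color the columns so that columns at distance $d$ differ, and shift each column by its color. Every pair of length $d$ inside a row is mapped to a pair between two rows, which is already an edge. So we can trade the edges between the rows for the edges of length $d$.
\end{description}
These moves turn the rows into one clique without leaving $\Phi$. One more join and a second run take care of the $k \bmod q$ leftover vertices. Hence $\Phi$ is trivial.

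For a nontrivial property, some join therefore destroys $\Phi$, and we build the reduction directly on this join. We need no change of basis, no induction on $k$, no auxiliary properties and no treewidth. Primes enter only in one orbit count.

\subsection{Our Results}

\paragraph{Monotone Properties.}
We reprove the following theorem. Apart from elementary facts, the proof uses only the textbook consequence of ETH for $3$-coloring.

\begin{theorem}[\cite{CN25,DMW25}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Under ETH, there is $\delta>0$ such that, for all $k$ and all nontrivial monotone $k$-vertex properties $\Phi$, the value $\ind{\Phi}{G}$ cannot be computed in time $O(n^{\delta k})$.
\item Under randomized ETH, there is $\delta>0$ such that, for all such $k,\Phi$ and all primes $p$, this value cannot be computed modulo $p$ in time $O(n^{\delta k/p})$.
\item Let $\Phi$ be a computable property whose restriction to $k$-vertex graphs is monotone and nontrivial for infinitely many $k$. Then $\pind{\Phi}$ is $\wone$-hard, and its version modulo any fixed prime $p$ is $\modw$-hard.
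\end{enumerate}
\end{theorem}

The constant in the modular bound also depends on $p$ in~\cite[Corollary~4.15]{CN25}. The reduction behind the theorem is unconditional, so its use is not tied to ETH.

\paragraph{Invariants with Linear Range.}
By taking $q$ to be a prime close to $k/3$, we get a further result from the same argument.

\begin{theorem}\label{thm:range}
Fix $\eta>0$. Parts (a), for sufficiently large $k$, and (c), for exact counting, of Theorem~\ref{thm:main} also hold for monotone invariants whose values on $k$-vertex graphs are integers between $0$ and $(1/3-\eta)k$.
\end{theorem}

Hardness was known for integer values up to $(1-\eta)\sqrt k$~\cite{DMW25} and for $o(k)$ distinct rational values~\cite{CN25}. In both works, the stated exponent is linear in $k$ only for boundedly many values. Theorem~\ref{thm:range} does not extend to the range $\{0,\dots,k\}$, since the number of isolated vertices is an easy monotone invariant~\cite{DMW25}.

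\subsection{Related Results}

Our new ingredient is the shear (Lemma~\ref{lem:shear}), which makes Theorem~\ref{thm:pivot} hold for arbitrary $q\le k/3$. The other ideas have the following sources.

The orbit count in Lemma~\ref{lem:orbit} is due to Rivest and Vuillemin~\cite{RV76}, and D\"orfler, Roth, Schmitt and Wellnitz~\cite{DRSW22} applied it to counting induced subgraphs. Rivest and Vuillemin also join copies of a graph in order to embed a denser one, using cliques whose size doubles in each round. Our single join for the leftover vertices is the configuration from the third case of the induction in~\cite{CN25}, which follows~\cite{RV76,DK99}. Disjoint unions and joins of difference graphs over finite fields appear in~\cite{DMW24}. The map we call a shear is the usual relabeling of the fibers of a graph lift.

Encoding cliques by bicliques is standard~\cite{DRSW22,DMW24}. Curticapean and Liu~\cite{CL26} reduce directly from cliques to a restriction of a property, in their case a symmetry-based one; Theorem~\ref{thm:reduction} is in the same spirit. Finally, our bicliques have up to about $k^2/9$ edges, which is the decision-tree bound of Kleitman and Kwiatkowski~\cite{KK80}. We have not compared our argument with theirs and claim nothing new about decision trees.

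\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and recalls why cliques are hard to count. Section~\ref{sec:general} gives the reduction. Section~\ref{sec:hardness} contains the shear and completes the proofs. Section~\ref{sec:wl} recovers and improves the biclique bound of~\cite{CN25}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. The complete and edgeless graphs are $K_k$ and $I_k$. Disjoint union is written $F\sqcup F'$, and $F\vee F'$ additionally has all edges between the two parts. Adding a set $S$ of vertex pairs to the edges of $F$ gives $F+S$. For disjoint vertex sets $A,B$, we view $A\times B$ as a set of unordered pairs. The number of $\ell$-cliques of a graph $X$ is $\cl_\ell(X)$.

A \emph{$k$-vertex invariant} $\Phi$ assigns integers to $k$-vertex graphs, with isomorphic graphs receiving the same value. We put
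\[
\ind{\Phi}{G}\coloneqq\sum_{W\subseteq V(G),\ |W|=k}\Phi(G[W]).
\]
The invariant is \emph{nontrivial} if it is not constant, and \emph{monotone} if deleting edges never decreases it. A \emph{property} is an invariant with values in $\{0,1\}$, and then $F\in\Phi$ means $\Phi(F)=1$. A nontrivial monotone property contains $I_k$ but not $K_k$, so $k\ge2$.

\subsection{Parameterized Complexity}

A parameterized problem is \emph{$\wone$-hard} if an oracle for it lets us compute $\cl_\ell(X)$ in time $f(\ell)\cdot|V(X)|^{O(1)}$, using queries with parameter at most $f(\ell)$, for a computable $f$. Asking only for $\cl_\ell(X)\bmod p$ defines \emph{$\modw$-hardness}. As in~\cite{DMW24,DMW25}, algorithms read their input, so running-time exponents are at least $1$.

ETH asserts that, for some $\gamma>0$, no algorithm solves $3$-\textsc{Sat} on $N$ variables in time $O(2^{\gamma N})$. Randomized ETH (rETH) asserts this for bounded-error algorithms. We use both only in the following form.

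\begin{fact}[{\cite{IPZ01}; see \cite[Chapter~14]{Cygan15}}]\label{fact:col}
Under ETH, there is $\varepsilon>0$ such that no algorithm decides $3$-colorability of $N$-vertex graphs in time $O(3^{\varepsilon N})$. Under rETH, the same holds for bounded-error algorithms.
\end{fact}

The next lemma is standard. Its proof combines the reduction from~\cite[Chapter~14]{Cygan15} with the random deletions of~\cite{WWWY15}.

\begin{lemma}\label{lem:clique}
Fix an integer $q\ge1$ and a real $t\ge2$. Under ETH, an $O(n^t)$-time algorithm for $\cl_q$ forces $t\ge\varepsilon q$. Under rETH, so does an $O(n^t)$-time algorithm for $\cl_q$ modulo a prime $p$.
\end{lemma}

\begin{proof}
Split an $N$-vertex graph into $q$ parts of size at most $\lceil N/q\rceil$. Let $X$ have a vertex for each proper $3$-coloring of each part. Colorings of different parts are adjacent if their union is proper. Then $X$ has $O(3^{N/q})$ vertices, and its $q$-cliques are the proper $3$-colorings of the whole graph. So we can decide $3$-colorability in time $3^{tN/q}N^{O(1)}$, and $t/q\ge\varepsilon$ follows.

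In the modular case, delete each vertex of $X$ independently with probability $1/2$ before counting. If $X$ has no $q$-clique, the count is zero. Otherwise fix a $q$-clique $Q$ and the set $U$ of surviving vertices outside $Q$. We have
\[
\sum_{Z\subseteq Q}(-1)^{|Q\setminus Z|}\cl_q(X[U\cup Z])=1,
\]
since the sum counts the $q$-cliques containing $Q$. Some term is thus nonzero modulo $p$, so the count is nonzero modulo $p$ with probability at least $2^{-q}$. Repeating $2^{q+1}$ times gives a bounded-error algorithm.
\end{proof}

\section{General Approach: Hardness from One Join}\label{sec:general}

\begin{definition}
A \emph{$q$-block} of a graph $F$ is a set of $q$ vertices that some automorphism of $F$ permutes in a single cycle while fixing all other vertices. To \emph{join} disjoint blocks $A,B$ is to add the pairs $J\coloneqq A\times B$. A \emph{$q$-pivot} of a $k$-vertex invariant $\Phi$ is a $k$-vertex graph $F$ with two disjoint $q$-blocks $A,B$ such that the \emph{gap} $\Phi(F)-\Phi(F+J)$ is nonzero.
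\end{definition}

The two cycles commute and generate a group $\Gamma$ of $q^2$ automorphisms of $F$, which is transitive on $J$. Hence $F$ contains all of $J$ or none of it. In a pivot, it contains none.

\begin{theorem}\label{thm:reduction}
Let $q$ be a power of a prime $p$, and let $1\le\ell\le q$. Suppose we are given a $k$-vertex invariant $\Phi$ and a $q$-pivot whose gap is not divisible by $p$. Then $\cl_\ell(X)$ can be computed for $n$-vertex graphs $X$ in time $O(n^2)$, using $2^{k+q^2}$ queries to $\ind{\Phi}{\star}$ on graphs with at most $kn$ vertices. The hidden constant depends computably on $\Phi$. Answers modulo $p$ suffice to compute $\cl_\ell(X)\bmod p$.
\end{theorem}

The reduction counts every clique with the weight
\begin{equation}\label{eq:c}
c\coloneqq\sum_{S\subseteq J}(-1)^{|S|}\,\Phi(F+S),
\end{equation}
so we first check that this weight does not vanish.

\begin{lemma}[\cite{RV76}]\label{lem:orbit}
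If $q$ is a power of $p$, then $c\equiv\Phi(F)-\Phi(F+J)\pmod p$.
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the subsets of $J$, and the summand in~\eqref{eq:c} is constant on each orbit. Orbit sizes divide $q^2$, so modulo $p$ only the fixed subsets contribute. By transitivity, these are $\emptyset$ and $J$. Finally, $(-1)^{q^2}\equiv-1\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Write $V(X)=[n]$, $A=\{a_1,\dots,a_q\}$ and $B=\{b_1,\dots,b_q\}$. We define a graph $G$ whose vertices are labeled by $V(F)$. For $i\le\ell$ and $u\in[n]$, it has vertices $(a_i,u)$ and $(b_i,u)$, labeled $a_i$ and $b_i$. Every other label is used on exactly one vertex. Two vertices are adjacent if their labels are adjacent in $F+J$, except that for $i\le j\le\ell$ the edge between $(a_i,u)$ and $(b_j,v)$ is present only if
\begin{equation}\label{eq:edges}
u=v\quad(\text{when }i=j),\qquad u<v\text{ and }uv\in E(X)\quad(\text{when }i<j).
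\end{equation}
For $S\subseteq J$, let $G_S$ keep the edges whose pair of labels lies in $E(F)\cup S$. For $T\subseteq V(F)$, let $G_{S,T}$ be the subgraph of $G_S$ induced by the vertices with labels in $T$. We claim that
\begin{equation}\label{eq:identity}
\sum_{T\subseteq V(F)}\ \sum_{S\subseteq J}(-1)^{k-|T|+|S|}\,\ind{\Phi}{G_{S,T}}=c\cdot\cl_\ell(X).
\end{equation}
Indeed, a $k$-set $W\subseteq V(G)$ with label set $L$ contributes
\[
\Bigl(\sum_{L\subseteq T\subseteq V(F)}(-1)^{k-|T|}\Bigr)\cdot\Bigl(\sum_{S\subseteq J}(-1)^{|S|}\,\Phi(G_S[W])\Bigr)
\]
to the left side. The first factor is $1$ if $W$ has one vertex of each label, and $0$ otherwise. If some pair in $J$ labels no edge of $G[W]$, toggling this pair in $S$ shows that the second factor is $0$. Each remaining set $W$ has $G_S[W]\cong F+S$ for all $S$ and so contributes $c$. By~\eqref{eq:edges}, these sets choose $(a_i,u_i)$ and $(b_i,u_i)$ for $i\le\ell$, where $u_1<\dots<u_\ell$ form a clique of $X$, and each clique arises once. This proves~\eqref{eq:identity}.

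By Lemma~\ref{lem:orbit}, $p$ does not divide $c$. So we can divide by $c$, both exactly and modulo $p$.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

\subsection{Monotone Properties}

It remains to find a pivot. No prime is involved in this step.

\begin{theorem}\label{thm:pivot}
A nontrivial monotone $k$-vertex property has a $q$-pivot for every integer $1\le q\le k/3$. If $q$ is a power of two, then $q\le k/2$ suffices.
\end{theorem}

The proof applies the following lemma twice.

\begin{lemma}[Shear]\label{lem:shear}
Let $\Phi$ be a monotone $k$-vertex property without a $q$-pivot. Let $m\ge3$, or let $m=2$ and $q$ be a power of two. Suppose $F\in\Phi$ has an independent set $M$ of $mq$ vertices that all have the same neighbors. Then $F+\binom M2\in\Phi$.
\end{lemma}

\begin{proof}
Identify $M$ with $\ZZ_m\times\ZZ_q$, and call the sets $\{i\}\times\ZZ_q$ \emph{rows}. For $0\le d<q$, let $F_d$ arise from $F$ by adding all edges
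\begin{equation}\label{eq:row}
\{(i,x),\,(i,x+s)\}\qquad\text{with }1\le s\le d.
\end{equation}
Let $F_d^+$ arise from $F_d$ by adding all edges between different rows. We show that each graph in the sequence
\[
F=F_0,\ F_0^+,\ F_1,\ F_1^+,\ \dots,\ F_{q-1},\ F_{q-1}^+=F+\tbinom M2
\]
inherits $\Phi$ from its predecessor.

\emph{From $F_d$ to $F_d^+$.} The rows are $q$-blocks of $F_d$, and they remain so whenever two rows are joined. As there is no $q$-pivot, we can join all pairs of rows in turn without leaving $\Phi$.

\emph{From $F_{d-1}^+$ to $F_d$.} The pairs $\{x,x+d\}$ form a disjoint union of cycles or single edges on $\ZZ_q$. This graph is $3$-colorable. If $q$ is a power of two, its cycles are even and two colors suffice. So there is $\chi\colon\ZZ_q\to\ZZ_m$ with $\chi(x)\ne\chi(x+d)$ for all $x$. Consider the permutation
\[
\sigma(i,x)\coloneqq(i+\chi(x),\,x)
\]
of $M$. Extended by the identity, it is an automorphism of $F$. Now take an edge as in~\eqref{eq:row}. If $\chi(x)\ne\chi(x+s)$, its image runs between different rows. Otherwise $s<d$, and its image is an edge of $F_{d-1}$ with the same $s$. Thus $\sigma$ embeds $F_d$ into $F_{d-1}^+$, and monotonicity gives $F_d\in\Phi$.
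\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Suppose the property $\Phi$ has no $q$-pivot, and write $k=mq+r$ with $0\le r<q$. Then $m$ is as required in Lemma~\ref{lem:shear}. Membership in $\Phi$ passes along the chain
\[
I_k\ \longrightarrow\ K_{mq}\sqcup I_r\ \longrightarrow\ K_{k-q}\sqcup I_q\ \longrightarrow\ K_r\vee I_{mq}\ \longrightarrow\ K_k.
\]
The first and last steps are Lemma~\ref{lem:shear}. The second deletes edges. For the third, take $q$ vertices of the clique and the $q$ vertices of $I_q$. These are two $q$-blocks, so we may join them. Each of the $q>r$ chosen clique vertices is now adjacent to all other vertices, and deleting edges leaves $K_r\vee I_{mq}$. Since $I_k\in\Phi$ and $K_k\notin\Phi$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For exact counting, set $p=2$. Let $\Phi$ be a nontrivial monotone $k$-vertex property. Let $q$ be the largest power of $p$ with $q\le k/3$, or $q=1$ if $k=2$. Then $q>k/(3p)$. Theorem~\ref{thm:pivot} gives a $q$-pivot. Its gap is $1$, so Theorem~\ref{thm:reduction} applies.

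For (a) and (b), an $O(n^t)$-time algorithm for $\Phi$ now counts $q$-cliques, exactly or modulo $p$, in time $O(n^{\max\{t,2\}})$. By Lemma~\ref{lem:clique} and $t\ge1$,
\[
2t\ \ge\ \max\{t,2\}\ \ge\ \varepsilon q\ >\ \frac{\varepsilon k}{3p}.
\]
So $\delta=\varepsilon/12$ works in both parts.\footnote{The convention $t\ge1$ is needed only for $k<6p/\varepsilon$. The formal statements in \cite[Corollaries~4.14 and~4.15]{CN25} exclude small $k$.}

For (c), given $(X,\ell)$, search for the least $k\ge3p\ell$ on which $\Phi$ is monotone and nontrivial. This $k$ is computable from $\ell$, and the corresponding $q$ exceeds $\ell$. Find a $q$-pivot by exhaustive search and apply Theorem~\ref{thm:reduction}. All queries have parameter $k$.
\end{proof}

\begin{remark}
For odd $q\ge3$, two rows are not enough: bipartiteness on $2q$ vertices has no $q$-pivot. A $q$-block of a bipartite graph induces a regular bipartite graph of odd order, which is edgeless. So joining two blocks yields $K_{q,q}$.
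\end{remark}

\subsection{Invariants with Linear Range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\Phi$ be a nontrivial monotone $k$-vertex invariant with values between $0$ and $(1/3-\eta)k$. Let $p$ be the largest prime with $p\le k/3$. By the prime number theorem, $p=(1/3-o(1))k$, so for large $k$ it exceeds every value of $\Phi$.

The graphs $F$ with $\Phi(F)=\Phi(I_k)$ form a nontrivial monotone property, which has a $p$-pivot by Theorem~\ref{thm:pivot}. This is also a pivot of $\Phi$, with a gap strictly between $0$ and $p$. Hence Theorem~\ref{thm:reduction} applies with $q=p$, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Bicliques and Weisfeiler-Leman Dimension}\label{sec:wl}

Our proof bypasses the expansion into subgraph counts, but it implies the corresponding structural result. For a graph on $[k]$ with edge set $U$, the coefficient in that expansion is the \emph{alternating enumerator} $\Phi^{\downarrow}(U)\coloneqq\sum_{S\subseteq U}(-1)^{|U\setminus S|}\,\Phi(I_k+S)$.

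\begin{corollary}\label{cor:biclique}
Let $\Phi$ and $q$ be as in Theorem~\ref{thm:pivot}, with $q$ a power of a prime $p$. Then $\Phi^{\downarrow}(U)\not\equiv0\pmod p$ for some edge set $U$ containing a copy of $K_{q,q}$.
\end{corollary}

\begin{proof}
Take a $q$-pivot. M\"obius inversion gives $\Phi(F+S)=\sum_{U\subseteq E(F)\cup S}\Phi^{\downarrow}(U)$. When we substitute this into~\eqref{eq:c}, every $U$ that misses a pair of $J$ cancels. Thus
\[
c=(-1)^{|J|}\sum_{J\subseteq U\subseteq E(F)\cup J}\Phi^{\downarrow}(U),
\]
and $c\equiv1\pmod p$ by Lemma~\ref{lem:orbit}.
\end{proof}

We can take $q>k/4$ for $p=2$ and $q>k/(3p)$ for odd $p$. This recovers the bound $q>k/p^2$ of~\cite[Theorem~4.7]{CN25} and improves it for $p\ge5$.

If we may choose the prime, we get $q=(1/3-o(1))k$. By~\cite[Lemma~6.4]{CN25}, which we use only here, the Weisfeiler-Leman dimension of $\ind{\Phi}{\star}$ is at least the treewidth of any graph with nonzero alternating enumerator. Since $K_{q,q}$ has treewidth $q$, this dimension is at least $(1/3-o(1))k$ for every nontrivial monotone property. The bound in~\cite{CN25} is $k/4$.

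\section{Conclusion}

One join between two cyclic blocks witnesses the hardness of a monotone property, and a shear finds such a join for every block size up to $k/3$. We close with two questions. Does Corollary~\ref{cor:biclique} hold with bicliques of size $\Omega(k)$, with a constant independent of $p$? And where between $k/3$ and $k$ does the range of a monotone integer invariant first permit an efficient algorithm?

\end{document}
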